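\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\roman*)}

\newcommand{\oH}{\operatorname{H}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\BSp}{\mathrm{BSp}}
\newcommand{\KSp}{\mathrm{KSp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xlra}[1]{\overset{#1}{\longrightarrow}}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{nthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{nrem}{Remark}

\begin{document}

\title{Two hermitian K-groups via transvections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Krannich and Kupers' theorem that the symplectic quadratic K-groups of the integers are $\bfZ/4$ in degree one and $\bfZ$ in degree two. It rests on the observation that the stabilisation map of the theta subgroup factors through a group that surjects onto the full symplectic group.
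\end{abstract}

\maketitle

\section{Introduction}

Let $(e_i,f_i)_{1\le i\le g}$ be the standard basis of the symplectic lattice $\bfZ^{2g}$, with $\langle e_i,f_i\rangle=1$, and let $q\colon\bfZ^{2g}\to\bfZ/2$ be the function that vanishes on this basis and satisfies $q(x+y)=q(x)+q(y)+\langle x,y\rangle$. Its stabiliser is the \emph{theta subgroup} $\Sp^q_{2g}(\bfZ)\subset\Sp_{2g}(\bfZ)$. The plus construction $\BSp^q_\infty(\bfZ)^+$ of the stable theta subgroup is an infinite loop space, and its homotopy groups in positive degrees are the \emph{symplectic quadratic K-groups} $\KSp^q_*(\bfZ)$.

Krannich and Kupers \cite{KK} determined the first two of these groups from the diffeomorphism groups of certain $10$-manifolds. Their argument combines the theorems of Galatius and Randal-Williams on moduli spaces of manifolds with calculations of high-dimensional mapping class groups, string bordism groups, and homotopy groups of Stiefel manifolds. The groups also appear among the far more general results of Calm\`es, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus, and Steimle \cite{Nine}, which rest on the hermitian K-theory of stable $\infty$-categories and on algebraic surgery.

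The purpose of this note is to obtain the same result from a few identities between transvections, the five-term exact sequence, and classical properties of the full symplectic group. To state it, write $\sgn\colon\oH_2(\BSp_\infty(\bfZ))\to\bfZ$ for the evaluation of Meyer's \emph{signature class} \cite{Meyer}.

\begin{nthm}[Krannich--Kupers]
The group $\oH_1(\BSp^q_\infty(\bfZ))$ is cyclic of order $4$, and the signature induces an isomorphism
\[\sgn/8\colon\oH_2(\BSp^q_\infty(\bfZ))\xlra{\cong}\bfZ.\]
Moreover, the Hurewicz map $\pi_k\BSp^q_\infty(\bfZ)^+=\KSp^q_k(\bfZ)\to\oH_k(\BSp^q_\infty(\bfZ))$ is bijective for $k=1,2$.
\end{nthm}

The idea is to consider the stabiliser $J_g\subset\Sp^q_{2g+2}(\bfZ)$ of the vector $u=e_{g+1}+f_{g+1}$. Since
\[\Sp^q_{2g}(\bfZ)\subset J_g\subset\Sp^q_{2g+2}(\bfZ),\]
the stable theta subgroup is the union of the groups $J_g$. But $q(u)=1$, so $q$ does not descend to $u^\perp/\bfZ u$, and $J_g$ acts on this quotient through \emph{all} of $\Sp_{2g}(\bfZ)$. The kernel of the action is a Heisenberg group, which can be dealt with by hand.

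\begin{nrem}\
\begin{enumerate}
\item Parts of the theorem predate \cite{KK}: see \cite{Endres,JM} for the first homology, \cite{Karoubi} for the second homology away from $2$, and \cite{GRW,Krannich} for the image of the signature. We use none of these results, nor any form of homological stability.
\item Several ingredients are borrowed. The surjection $J_g\to\Sp_{2g}(\bfZ)$ is an integral form of the isomorphism $\mathrm{O}_{2g+1}(\mathbf{F}_2)\cong\Sp_{2g}(\mathbf{F}_2)$; compare Janssen's work on vanishing lattices \cite{Janssen}. The quotient of $J_g$ by the transvection along $u$ is the extension studied by Crowley \cite[Sect.\,2]{Crowley}, and Lemma~\ref{lem:homology} is closely related to a congruence for the signature on that quotient due to Krannich \cite{Krannich}. Lifting transvections equivariantly to a central extension is a technique of Steinberg (see \cite[\S5]{Milnor}). Evaluating a central extension by means of the lantern and chain relations is familiar from mapping class groups of surfaces \cite{Harer,Gervais}.
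\end{enumerate}
\end{nrem}

\section{The computation}

We abbreviate $G_g=\Sp_{2g}(\bfZ)$ and $\Gamma_g=\Sp^q_{2g}(\bfZ)$, write $\oH_*(-)$ for integral group homology, and assume $g\ge4$ throughout.

\subsection{Transvections}\label{sect:transvections}
The \emph{transvection} along a vector $v$ is the symplectic map $T_v(x)=x+\langle v,x\rangle v$. It satisfies $\gamma T_v\gamma^{-1}=T_{\gamma v}$ for every symplectic $\gamma$. We call $v$ \emph{odd} if it is primitive and $q(v)=1$. In this case $T_v$ preserves $q$, because $q(T_vx)=q(x)+\langle v,x\rangle(q(v)+1)$.

Transvections along pairwise orthogonal vectors $v_i$ commute, and $\prod T_{v_i}^{k_i}$ depends only on the tensor $\sum k_i\,v_i\otimes v_i$. For pairwise orthogonal $a,b,c$ we therefore have
\begin{gather}
T_{a+b}T_{a-b}=T_a^2T_b^2,\qquad T_{2a}=T_a^4,\label{parallelogram}\\
T_{a+b+c}T_{a+c}^{-1}T_{b+c}^{-1}T_c=T_{a+b}T_a^{-1}T_b^{-1}.\label{lantern}
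\end{gather}
Let $\widetilde G_g$ be the preimage of $G_g$ in the universal cover of $\Sp_{2g}(\bfR)$; it is a central extension of $G_g$ by $\pi_1\Sp_{2g}(\bfR)\cong\bfZ$. The path of maps $x\mapsto x+s\langle v,x\rangle v$, for $s\in[0,1]$, defines a lift $\tau_v\in\widetilde G_g$ of $T_v$. Conjugation by $\gamma\in G_g$ takes $\tau_v$ to $\tau_{\gamma v}$. The lifts $\tau_v$ also satisfy \eqref{lantern}, since the paths involved lie in a subgroup isomorphic to a real vector space.

We rely on the following classical facts, none of which involves $q$.
\begin{enumerate}[label=(\Alph*)]
\item\label{A} The group $G_g$ is transitive on primitive vectors, and it is generated by the transvections along $e_i$, $f_i$, and $e_i+e_j$ for $i\ne j$ (see e.g.\ \cite[Ch.\,6]{FM}).
\item\label{B} The group $G_g$ is perfect and $\widetilde G_g$ is its universal central extension (see \cite[Thm\,5.1]{Putman} and \cite[Cor.\,5.1]{Gilmer}). Evaluating the class of this extension thus gives an isomorphism $\mu\colon\oH_2(G_g)\to\bfZ$, compatible with stabilisation. For the appropriate choice of sign, $\sgn=4\mu$ (\cite{Meyer}, see also \cite[Sect.\,1]{BCRR}).
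\item\label{C} If $\langle v,w\rangle=1$, then $(\tau_v\tau_w)^6$ generates the kernel of $\widetilde G_g\to G_g$: it is a full rotation of the plane spanned by $v$ and $w$ (see \cite[Thm\,10.5]{Milnor} and the remark following it).
\end{enumerate}

\subsection{Relation to the full symplectic group}
Let $u\in\bfZ^{2g+2}$ be any odd vector and $J\subset\Gamma_{g+1}$ its stabiliser. The quotient $V=u^\perp/\bfZ u$ is a unimodular symplectic lattice of rank $2g$, and we denote the image of $x\in u^\perp$ by $\bar x\in V$. Let $p\colon J\to\Sp(V)$ be the action on $V$, and let $N$ be its kernel.

By a \emph{root} we mean a vector $v\in u^\perp$ such that $q(v)=1$ and $\bar v$ is primitive. Roots are odd and their transvections lie in $J$. As $q(v+ku)=q(v)+k$, \emph{every} primitive vector of $V$ lifts to a root $v$, and its lifts that are roots form the coset $v+2\bfZ u$.

\begin{lem}\label{lem:stabiliser}\
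\begin{enumerate}
\item The map $p$ is surjective.
\item The formula $\nu(x)=x+2\langle\partial\nu,\bar x\rangle u$, for $\nu\in N$ and $x\in u^\perp$, defines a $J$-equivariant epimorphism $\partial\colon N\to V$ with kernel $\langle T_u\rangle\cong\bfZ$. It sends $T_{v+2u}T_v^{-1}$ to $\bar v$ for every root $v$.
\item The group $J$ is transitive on roots.
\item Both $N/[J,N]$ and $\oH_1(J)$ are generated by $T_u$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $p(T_v)=T_{\bar v}$ for every root $v$, so (i) follows from \ref{A}.

An element $\nu\in N$ acts on $u^\perp$ by $x\mapsto x+\lambda(\bar x)u$ for a linear form $\lambda$ on $V$. This form takes even values because $\nu$ preserves $q$, so $\partial$ is well defined, and it is an equivariant homomorphism. Evaluating $T_{v+2u}T_v^{-1}$ on $u^\perp$ gives the stated value, so $\partial$ is onto. Now suppose that $\nu$ fixes $u^\perp$ pointwise, and pick $u'$ with $\langle u,u'\rangle=1$. Then $\nu u'-u'$ is orthogonal to $u^\perp$, hence of the form $ku$, and $\nu=T_u^k$. This proves (ii).

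By (ii), the group $N$ is transitive on the roots over a given primitive vector, which together with (i) and \ref{A} gives (iii). Finally, the coinvariants of $\Sp(V)$ on $V$ vanish, since all primitive vectors have the same class and one of them is a sum of two others. So $T_u$ generates $N/[J,N]$, and this group surjects onto $\oH_1(J)$ because $\Sp(V)$ is perfect.
\end{proof}

From now on we take $u=e_{g+1}+f_{g+1}$, so that $J=J_g$. We identify $V$ with $\bfZ^{2g}\subset u^\perp$. Then $p$ restricts to the inclusion $\Gamma_g\subset G_g$ on $\Gamma_g\subset J$.

\subsection{Analysing central extensions}
Let $E\to\Gamma_{g+1}$ be a central extension with kernel $\bfC^\times$. Conjugation defines an action of $\Gamma_{g+1}$ on $E$, written $t\mapsto{}^\gamma t$. Our aim is to lift $N$ equivariantly to $E$, and we begin with the transvections.

\begin{lem}\label{lem:lifts}
There are lifts $t_v\in E$ of $T_v$, indexed by the odd vectors $v\in\bfZ^{2g+2}$, such that
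\begin{enumerate}[label=(\alph*)]
\item ${}^\gamma t_v=t_{\gamma v}$ for all $\gamma\in\Gamma_{g+1}$ and all odd $v$,
\item $t_{v+2u}t_{v-2u}=t_v^2t_u^8$ for all roots $v$.
\end{enumerate}
\end{lem}

\begin{proof}
If $t$ is a lift of $T_v$, then $\gamma\mapsto({}^\gamma t)t^{-1}$ is a homomorphism from the stabiliser of $v$ to $\bfC^\times$. It kills $T_v$, so it is trivial by Lemma~\ref{lem:stabiliser}\,(iv), applied to $v$ in place of $u$. We thus achieve (a) by choosing one lift for each orbit of odd vectors and conjugating.

The quotient of the two sides of (b) lies in $\bfC^\times$ by \eqref{parallelogram}, so by (a) and Lemma~\ref{lem:stabiliser}\,(iii) it does not depend on the root. Multiplying all lifts by the same $\zeta\in\bfC^\times$ preserves (a) and changes this quotient by $\zeta^{-8}$, so we can make it trivial.
\end{proof}

\begin{lem}\label{lem:section}
For any lifts satisfying \textup{(a)} and \textup{(b)}, the inclusion $N\subset\Gamma_{g+1}$ lifts to a $J$-equivariant homomorphism $s\colon N\to E$ with $s(T_u)=t_u$.
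\end{lem}

\begin{proof}
By (a), the element $t_u$ is fixed by $J$, and $t_v$ commutes with $t_w$ if $\langle v,w\rangle=0$. Let $\widetilde N\subset E$ be the preimage of $N$ and put $M=\widetilde N/\langle t_u\rangle$. Lemma~\ref{lem:stabiliser}\,(ii) gives a $J$-equivariant central extension
\[1\lra\bfC^\times\lra M\xlra{\partial}V\lra0.\]
It suffices to find a $J$-invariant subgroup $M'\subset M$ that maps isomorphically to $V$. Indeed, its preimage in $\widetilde N$ is then $J$-invariant, contains $t_u$, and maps isomorphically to $N$.

For a primitive $y\in V$, choose a root $v$ over $y$ and let $n_y\in M$ be the class of $t_{v+2u}t_v^{-1}$. By (b), it does not change when $v$ is replaced by $v-2u$, so it depends only on $y$. We have $\partial n_y=y$ and ${}^\gamma n_y=n_{p(\gamma)y}$ for $\gamma\in J$. In particular the $n_y$ are fixed by $N$, so they are central in $M$. They generate $M$ together with $\bfC^\times$, so $M$ is abelian and the action of $J$ on it factors through $G_g$. We write $M$ additively.

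For $m\in\widetilde N$ and $k=\langle\partial m,y\rangle$, property (a) gives $mt_vm^{-1}t_v^{-1}=t_{v+2ku}t_v^{-1}$, whose class in $M$ is $kn_y$. In other words, transvections act on $M$ by
\begin{equation}\label{action}
T_y(m)=m+\langle y,\partial m\rangle\,n_y.
\end{equation}
Let $M'$ be the span of the elements $n_{e_i}$ and $n_{f_i}$ for $1\le i\le g$; it maps isomorphically to $V$. By \eqref{action}, it is preserved by $T_y^{\pm1}$ whenever it contains $n_y$. In view of \ref{A}, it thus remains to prove that
\begin{equation}\label{additive}
n_{a+b}=n_a+n_b\quad\text{for }a=e_i\text{ and }b=e_j\text{ with }i\ne j.
\end{equation}

We first show that $t_{-u}=t_u$. The vector $w=e_1+f_1+e_{g+1}$ is odd and $\langle w,u\rangle=1$, so $T_uT_w(u)=w$ and $T_wT_u(w)=-u$. By (a), these two equations give
\[t_ut_wt_u=t_wt_ut_w=t_{-u}t_wt_u,\]
and we cancel $t_wt_u$.

Now put $c=e_l+f_l$ for some $l\le g$ different from $i$ and $j$, and consider
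\[\rho(x)=t_{a+b+x}\,t_{a+x}^{-1}\,t_{b+x}^{-1}\,t_x\in E\qquad\text{for }x\in\{c,u,-u\}.\]
By \eqref{lantern}, these three elements have the same image in $\Gamma_{g+1}$, so they differ by central factors. Let $r\in\Gamma_{g+1}$ be the identity on $\bfZ^{2g}$ and $-1$ on the span of $e_{g+1}$ and $f_{g+1}$. By (a), it fixes $\rho(c)$, so it also fixes $\rho(u)$. Hence $\rho(u)={}^r\rho(u)=\rho(-u)$. Cancelling $t_u=t_{-u}$ and reordering the commuting factors, we get
\[t_{a+b+u}t_{a+b-u}^{-1}=(t_{a+u}t_{a-u}^{-1})(t_{b+u}t_{b-u}^{-1}).\]
Since $a+b-u$, $a-u$, and $b-u$ are roots, this yields \eqref{additive}.
\end{proof}

\subsection{Low-degree homology of $J$}
Applied to arbitrary extensions, Lemma~\ref{lem:section} controls the kernel of $p_*\colon\oH_2(J)\to\oH_2(G_g)$. Applied to the trivial one, it leads to the image.

\begin{lem}\label{lem:kernel}
The kernel of $p_*$ maps to zero in $\oH_2(\Gamma_{g+1})$.
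\end{lem}

\begin{proof}
By the universal coefficient theorem, every character $\phi\colon\oH_2(\Gamma_{g+1})\to\bfC^\times$ is the evaluation of the class of some central extension $E$. The subgroup $s(N)$ is normal in the preimage $E|_J$ of $J$, and $E|_J$ is the pullback along $p$ of the central extension $E|_J/s(N)$ of $G_g$. So $\phi$ vanishes on the image of $\ker p_*$. As characters separate the elements of an abelian group, this image is zero.
\end{proof}

\begin{lem}\label{lem:homology}
The image of $\mu p_*\colon\oH_2(J)\to\bfZ$ is $2\bfZ$. The group $\oH_1(J)$ is cyclic of order $4$ with generator $[T_u]$, and $[T_v]=[T_u]$ for every root $v$.
\end{lem}

\begin{proof}
The group $Z=N/[J,N]$ is generated by $T_u$, and we claim that it has order $8$. For a root $v$, the vectors $v\pm2u$ lie in the $N$-orbit of $v$, so \eqref{parallelogram} gives
\[T_u^8=(T_{v+2u}T_v^{-1})(T_{v-2u}T_v^{-1})\in[J,N].\]
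Conversely, let $\zeta$ be a primitive eighth root of unity. The lifts $t_v=(T_v,\zeta)$ in the trivial extension $\Gamma_{g+1}\times\bfC^\times$ satisfy (a) and (b), so Lemma~\ref{lem:section} provides a $J$-invariant homomorphism $N\to\bfC^\times$ sending $T_u$ to $\zeta$. This proves the claim.

The group $J/[J,N]$ is a central extension of $G_g$ by $Z$, so by \ref{B} there is a homomorphism $\psi\colon\widetilde G_g\to J/[J,N]$ over $G_g$. For a root $v$ we have $\psi(\tau_{\bar v})=\alpha T_v$ with $\alpha\in Z$, and $\alpha$ does not depend on $v$ because $J$ is transitive on roots. To find $\alpha$, apply $\psi$ to the relation \eqref{lantern} between the lifts $\tau$, with $a=e_1$, $b=e_2$, and $c=e_3+f_3$. The four vectors on the left are roots, and the three on the right become roots after adding $u$, so
\[T_{a+b+c}T_{a+c}^{-1}T_{b+c}^{-1}T_c=\alpha^{-1}\,T_{a+b+u}T_{a+u}^{-1}T_{b+u}^{-1}\quad\text{in }J/[J,N].\]
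By \eqref{lantern}, the left side is unchanged if $c$ is replaced by $u$. Hence $\alpha=T_u^{-1}$. As $\widetilde G_g$ is perfect, $T_u^{-1}T_v=\psi(\tau_{\bar v})$ vanishes in $\oH_1(J)$, which is the last assertion.

The roots $v=e_1+f_1$ and $w=f_1+e_2+f_2$ satisfy $\langle v,w\rangle=1$. By \ref{C}, the element $z=(\tau_v\tau_w)^6$ generates the kernel of $\widetilde G_g\to G_g$, and in particular $(T_vT_w)^6=1$ in $\Gamma_g\subset J$. Therefore
\[\psi(z)=\alpha^{12}=T_u^{-12}=T_u^4\in Z.\]
Now consider the five-term exact sequence
\[\oH_2(J)\xlra{p_*}\oH_2(G_g)\xlra{d}Z\lra\oH_1(J)\lra\oH_1(G_g)=0.\]
By its naturality for the maps $J\to J/[J,N]\leftarrow\widetilde G_g$ of extensions of $G_g$, the map $d$ sends a generator of $\oH_2(G_g)\cong\bfZ$ to $\psi(z)$. So $d$ is multiplication by $4$ as a map $\bfZ\to\bfZ/8$, with kernel $2\bfZ$ and cokernel $\bfZ/4$.
\end{proof}

\subsection{Passing to the stable group}
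We now prove the theorem. The inclusions $\Gamma_g\subset J_g\subset\Gamma_{g+1}$ give $\oH_*(\Gamma_\infty)=\operatorname{colim}_g\oH_*(J_g)$.

The vector $e_{g+1}+f_{g+1}$ is a root for $J_{g+1}$. By Lemma~\ref{lem:homology}, the map $\oH_1(J_g)\to\oH_1(J_{g+1})$ is thus an isomorphism. So $\oH_1(\Gamma_\infty)\cong\bfZ/4$, and the transvections along odd vectors all represent the same generator, since each odd vector is a root for large $g$.

Turning to the second homology, note that the stabiliser of $u$ in $\Sp_{2g+2}(\bfR)$ is the semidirect product of $\Sp_{2g}(\bfR)$ with a real Heisenberg group, which is contractible. Its inclusion into $\Sp_{2g+2}(\bfR)$ and its projection to $\Sp_{2g}(\bfR)$ therefore induce the same isomorphism from its fundamental group to $\bfZ$, so they pull the universal covers back to the same central extension. Consequently, the composition
\[\oH_2(J_g)\lra\oH_2(\Gamma_\infty)\xlra{\mu}\bfZ\]
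agrees with $\mu p_*$. Its image is $2\bfZ$ by Lemma~\ref{lem:homology}. Its kernel is $\ker p_*$, which vanishes in $\oH_2(\Gamma_\infty)$ by Lemma~\ref{lem:kernel}. Hence $\mu$ maps $\oH_2(\Gamma_\infty)$ isomorphically onto $2\bfZ$, and $\sgn/8=\mu/2$ is an isomorphism onto $\bfZ$.

It remains to treat the Hurewicz map of $X=\mathrm{B}\Gamma_\infty^+$. This is a connected $H$-space, so $\pi_1X$ is abelian and $\pi_1X\to\oH_1(X)$ is bijective. The element $S=T_{e_1+f_1}T_{e_1}^2\in\Gamma_1$ sends $e_1$ to $-f_1$ and $f_1$ to $e_1$, so it has order $4$. It generates $\oH_1(\Gamma_\infty)$, since for $x=e_2+f_2$ the element $T_{e_1}^2=T_{x+e_1}T_{x-e_1}T_x^{-2}$ is null-homologous. Multiplying the universal covering map $\widetilde X\to X$ with the map $\mathrm{B}\langle S\rangle\to X$ thus gives a weak equivalence
\[\widetilde X\times\mathrm{B}(\bfZ/4)\xlra{\simeq}X.\]
As $\oH_1(\widetilde X)$ and $\oH_2(\bfZ/4)$ vanish, the Hurewicz and K\"unneth theorems show that $\pi_2X\cong\oH_2(\widetilde X)\to\oH_2(X)$ is an isomorphism. This completes the proof.\qed

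\begin{nrem}
In a remark, Krannich and Kupers also give ranges of $g$ in which $\oH_1(\Gamma_g)$ and $\oH_2(\Gamma_g)$ take their stable values. We do not reprove the homological stability behind such ranges, but the argument above shows that only its surjectivity half is needed. Namely, suppose that $\oH_k(\Gamma_g)\to\oH_k(\Gamma_{g+1})$ is onto for some $k\le2$ and $g\ge4$. Then so is $\oH_k(J_g)\to\oH_k(\Gamma_{g+1})$. We have seen that $\oH_k(J_g)\to\oH_k(\Gamma_\infty)$ is onto and that its kernel vanishes in $\oH_k(\Gamma_{g+1})$, so $\oH_k(\Gamma_{g+1})\to\oH_k(\Gamma_\infty)$ is an isomorphism.
\end{nrem}

\end{document}
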